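\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\X}{\mathbf{X}}
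\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ad}{Ad}

\title[The spectrum of an Anosov representation is a hypersurface]{A short proof that the spectrum of an Anosov representation is a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guedes Bonthonneau, Lefeuvre and Weich attached a joint resonance spectrum to every torsion-free Anosov subgroup of a semisimple group, and showed that it is a complex hypersurface. We give a short proof of their theorem. It uses neither pseudodifferential calculus nor any earlier result on resonances: the analysis comes down to one integration by parts and one scalar recursion. The same argument covers all admissible bundles and all Axiom A actions of type $(k,1)$.
\end{abstract}

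\maketitle

\section{Introduction}

\subsection{Motivation}

A convex cocompact subgroup of a rank one Lie group defines a geodesic flow with a compact hyperbolic trapped set. The Pollicott--Ruelle resonances of this flow \cite{Pol85,Rue87,DG16} form a discrete subset of $\C$. In higher rank, the role of convex cocompact groups is taken by Anosov subgroups \cite{Lab06,GW12}, and the flow becomes an action of $\R^{k+1}$. Guedes Bonthonneau, Lefeuvre and Weich \cite{BLW26} defined the joint resonances of this action and proved that they form a hypersurface of $\C^{k+1}$.

Their proof passes through the microlocal theory of open hyperbolic systems. The statement, however, only concerns distributions supported in the outgoing tail, and on this tail the backward flow has a compact attractor. We show that this observation leads to an elementary proof.

\subsection{The action associated with an Anosov subgroup}\label{ss:setting}

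Let $G$ be the group of real points of a connected semisimple real algebraic group, assumed noncompact. Let $P^\pm=MAN^\pm$ be opposite proper parabolic subgroups, with their Langlands decompositions. We write $\fa,\fn^\pm$ for the Lie algebras of $A,N^\pm$, and $\scrC\subset\fa$ for the open cone on which all weights of $\fa$ in $\fn^+$ are positive. Fix a Cartan decomposition of $G$ compatible with these data, with maximal compact subgroup $K$ and Cartan projection $\mu$.

A finitely generated subgroup $\Gamma<G$ is \emph{$\scrC$-Anosov} if there is $C>0$ such that $\alpha(\mu(\gamma))\geq C^{-1}|\gamma|-C$ for every $\gamma\in\Gamma$ and every root $\alpha$ occurring in $\fn^+$. Such a group is word-hyperbolic and has boundary maps $\xi^\pm:\partial\Gamma\to\F^\pm:=G/P^\pm$, see \S\ref{ss:boundary}.

A point $gM\in G/M$ determines two transverse flags $x=gP^+$ and $y=gP^-$. The domain of Delarue--Monclair--Sanders \cite{DMS25a,DMS25b}, in the form used in \cite[\S7]{BLW26}, is
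\begin{equation}\label{eq:omega}
\Omega:=\{gM ~:~ \text{for all } q\in\partial\Gamma,\ \ x\pitchfork\xi^-(q)\ \text{ or }\ y\pitchfork\xi^+(q)\}.
\end{equation}
When $\Gamma$ is torsion-free, $\M:=\Gamma\backslash\Omega$ is a manifold on which $A$ acts from the right; we reprove this in \S\ref{ss:domain}. The \emph{outgoing tail} is
\[
\T_+:=\{z\in\M ~:~ \overline{\scrC}\ni a\mapsto ze^{-a}\in\M\text{ is not proper}\}.
\]
Let $E_u^*\subset T^*\M$ be the annihilator of the directions $\fa\oplus\fn^-$, which is locally the pullback of $T^*\F^-$ by $y$. Let $\Sigma\subset T^*\M$ be the annihilator of the $A$-orbits.

\subsection{The resonance spectrum}

An \emph{admissible bundle} is a smooth complex vector bundle $\E\to\M$ with a lift of the $A$-action by bundle automorphisms. We denote by $\X(a)$, $a\in\fa$, the generators of the induced action on sections. The main examples are the bundles $\Lambda^m\Sigma\otimes\C$, for which $\X(a)$ is the Lie derivative.

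\begin{definition}[Resonances, after \cite{BLW26}]\label{def:res}
For $\s\in\fa_\C^*$, let $\Res(\s)$ be the space of $u\in\mathcal D'(\M,\E)$ such that
\[
\supp(u)\subset\T_+,\qquad \WF(u)\subset E_u^*,\qquad (\X(a)+\s(a))u=0\quad\forall a\in\fa.
\]
The \emph{resonance spectrum} is $\sigma_{\mathrm{RS}}(\E):=\{\s ~:~ \Res(\s)\neq0\}$.
\end{definition}

\begin{theorem}[Existence of a resonance spectrum]\label{thm:main}
Let $\Gamma<G$ be a torsion-free $\scrC$-Anosov subgroup. For every admissible bundle $\E$, and in particular for $\Lambda^m\Sigma\otimes\C$ with $0\leq m\leq\operatorname{rk}\Sigma$, the set $\sigma_{\mathrm{RS}}(\E)$ is the zero set of an entire function on $\fa_\C^*$ which does not vanish identically. Moreover, each $\Res(\s)$ is finite-dimensional.
\end{theorem}

This is \cite[Theorem 1.6]{BLW26}. We also recover the version for Axiom A actions of type $(k,1)$, \cite[Theorem 3.2]{BLW26}; see \S\ref{ss:axiomA}.

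\subsection{Comparison with earlier work}

\subsubsection{The original proof}
In \cite{BLW26}, Lie-theoretic estimates show that the action fibers over an Axiom A flow. This flow is modified to make a neighborhood of the trapped set convex \cite{CE71}. The Fredholm theory of Dyatlov--Guillarmou \cite{DG16} is then applied with parameters. That theory extends \cite{FS11,DZ16}, and rests on escape functions, complex absorption and propagation of singularities near saddle sets. It yields a meromorphic resolvent whose poles are the resonances. A global equation comes from the continuation of a dynamical determinant.

\subsubsection{The present proof}
We construct no resolvent. We average the propagator over one time interval and cut it off near the attractor. Three observations then suffice.
\begin{itemize}
\item On distributions supported in the tail, the cutoff does not disturb the semigroup law. No convex neighborhood or absorption is needed.
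\item In a dyadic decomposition indexed by $\Z$, the averaged operator is strictly triangular up to a rapidly decaying matrix. This gives quasi-compactness and, through a scalar recursion, all the required wavefront set information.
\item Only qualitative properties of the dynamics are used. For Anosov subgroups, they are read off from two Jacobians.
\end{itemize}

\subsubsection{Origin of the ideas}
The dyadic decomposition along cones, and the splitting of a transfer operator into a triangular and a negligible part, are due to Baladi--Tsujii \cite{BT07}; see \cite{AB22} for Anosov flows. Integrating in time to gain compactness in the flow direction appears in \cite{Liv04}. Localizing resonances in the spectral subspace at $1$ of an averaged propagator is an idea of \cite{BGHW25}. The reduction of \S\ref{ss:reduction} is that of \cite[\S3.1]{BLW26}. Lemma \ref{lem:alternative} is a qualitative form of the properness arguments of \cite{DMS25b} and \cite[\S7]{BLW26}. No result of these papers is used in the proof of Theorem \ref{thm:main}. Beyond textbook material, its only input is Theorem \ref{thm:boundary} on boundary maps.

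The further results of \cite{BLW26}, on the resolvent, the leading hypersurface, mixing, zeta functions and Poincar\'e series, are not addressed here.

\subsection{Organization of the paper}
\begin{itemize}
\item In \S\ref{s:tail}, we isolate two dynamical assumptions and state a general theorem.
\item In \S\ref{s:spectral}, we prove that theorem.
\item In \S\ref{s:anosov}, we check the assumptions for Anosov subgroups and deduce Theorem \ref{thm:main}.
\end{itemize}

\subsection{Notation and conventions}
Distributions are generalized sections. The lift of a flow $\phi_t$ to covectors is again denoted by $\phi_t$. We write $\|\cdot\|$ for the $L^2$ norm and its operator norm, and $\|\cdot\|_{\mathrm{HS}}$ for the Hilbert--Schmidt norm on $L^2$. A sequence is \emph{rapidly decreasing} if it is $O(2^{-N|n|})$ for every $N$.

\section{Actions with a hyperbolic tail}\label{s:tail}

\subsection{Assumptions}

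Let a finite-dimensional real vector space $\fa$ act smoothly on a manifold $\M$, by $z\mapsto ze^a$. Let $\beta\in\fa^*\setminus\{0\}$ be such that $\fh:=\ker\beta$ acts freely and properly, and let $\pi:\M\to\N:=\M/\fh$ be the quotient map. Any $a_0\in\fa$ with $\beta(a_0)=1$ induces a flow $\phi_t$ on $\N$. We assume that its generator $X$ does not vanish, and let $X^\perp\subset T^*\N$ be the annihilator of $X$.

\begin{definition}[Hyperbolic tail]
A \emph{hyperbolic tail} is a closed flow-invariant set $\T\subset\N$, together with a compact set $\K\subset\T$, a continuous subbundle $E_u^*\subset X^\perp|_\T$, and a continuous complement $E_s^*$ of $E_u^*$ in $X^\perp$ over $\K$, such that whenever $t_\ell\to+\infty$:
\begin{enumerate}
\item[\textbf{(T1)}] \textbf{Attraction.} If $z_\ell$ converges in $\T$, then a subsequence of $\phi_{-t_\ell}z_\ell$ converges to a point of $\K$.
\item[\textbf{(T2)}] \textbf{Hyperbolicity.} If $\eta_\ell\in X^\perp|_\T$ satisfies $\eta_\ell\to\eta$ and $\phi_{-t_\ell}\eta_\ell\to\eta'$, then $\eta\in E_u^*$ and $\eta'\in E_s^*$.
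\end{enumerate}
\end{definition}

By (T1), if $C\subset\T$ is compact and $O$ is a neighborhood of $\K$, then
\begin{equation}\label{eq:absorb}
\phi_{-t}(C)\subset O\qquad\text{for all large }t.
\end{equation}

\subsection{Statement}

For an admissible bundle $\E\to\M$, we define $\Res(\s)$ and $\sigma_{\mathrm{RS}}(\E)$ as in Definition \ref{def:res}, with support in $\pi^{-1}(\T)$ and wavefront set in $\pi^*E_u^*$.

\begin{theorem}[Spectrum of a hyperbolic tail]\label{thm:general}
Under \textup{(T1)} and \textup{(T2)}, the set $\sigma_{\mathrm{RS}}(\E)$ is the zero set of an entire function on $\fa_\C^*$ which does not vanish identically, and each $\Res(\s)$ is finite-dimensional.
\end{theorem}

\subsection{Axiom A actions of type $(k,1)$}\label{ss:axiomA}

This subsection is not needed for Theorem \ref{thm:main}. For an Axiom A action of type $(k,1)$ \cite[Definition 2.4]{BLW26}, the quotient $\N$ contains closed invariant sets $\T_\pm$ with the following properties. A point with relatively compact forward orbit lies in $\T_-$. Every backward orbit in $\T_+$ eventually stays in a fixed relatively compact set $\mathscr V$. The set $\K=\T_+\cap\T_-$ is compact and hyperbolic. Over $\T_+$, the bundle $E_u^*$ is the usual continuous extension of $E_u^*|_\K$. It consists of the covectors in $X^\perp$ with bounded backward orbit \cite[Lemma 2.10]{DG16}.

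\begin{proposition}
The set $\T_+$ is a hyperbolic tail. Hence Theorem \ref{thm:general} applies to all Axiom A actions of type $(k,1)$.
\end{proposition}

\begin{proof}
(T1) Let $z_\ell\to z$ in $\T_+$, and let $O$ be a relatively compact open neighborhood of $\K\cup\overline{\mathscr V}$. Choose $t_0$ with $\phi_{-t}z\in O$ for $t\geq t_0$. Suppose that infinitely many of the orbits $(\phi_{-t}z_\ell)_{t\geq t_0}$ leave $O$. Their first exit times tend to infinity, so the exit points accumulate at a point of $\T_+\cap\partial O$ whose forward orbit stays in $\overline O$. This point lies in $\K\subset O$, which is absurd. So these orbits stay in $O$ for large $\ell$. The limit points of $\phi_{-t_\ell}z_\ell$ then have forward orbit in $\overline O$, and lie in $\K$.

(T2) We use a classical normalization argument, cf.\ \cite{Man77}. The segments $(\phi_{-t}\eta_\ell)_{0\leq t\leq t_\ell}$ lie over a fixed compact set, by (T1). Suppose they are not uniformly bounded. Along a subsequence, their maxima diverge and are reached at times far from both $0$ and $t_\ell$. Normalizing at these times, we obtain in the limit a nonzero covector in $X^\perp|_\K$ with bounded orbit, which contradicts hyperbolicity. Therefore $\eta$ has a bounded backward orbit and $\eta'$ a bounded forward orbit. This means that $\eta\in E_u^*$ and $\eta'\in E_s^*$.
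\end{proof}

\section{Spectral theory}\label{s:spectral}

In this section we prove Theorem \ref{thm:general}. We may assume $\T\neq\emptyset$.

\subsection{Reduction to a flow}\label{ss:reduction}

Local sections of $\pi$ and a partition of unity on $\N$ give a smooth map $b:\M\to\fh$ with $b(ze^h)=b(z)+h$ for $h\in\fh$. The bundle $\E$ is the pullback of $E:=\E/\fh$, and $\X(a_0)$ induces an operator $\X_\N$ on sections of $E$. The equations $(\X(h)+\s(h))u=0$, $h\in\fh$, say that $u=e^{-\s(b)}\pi^*v$ for some $v\in\mathcal D'(\N,E)$. The remaining equation becomes $P_\s v=0$, where
\[
P_\s:=\X_\N+\s(\omega),\qquad \omega:=a_0-\X(a_0)b\in C^\infty(\N,\fa).
\]
We may thus identify
\[
\Res(\s)=\{v\in\mathcal D'(\N,E) ~:~ \supp(v)\subset\T,\ \WF(v)\subset E_u^*,\ P_\s v=0\}.
\]
The propagator $U_\s(t):=e^{-tP_\s}$ is given by $(U_\s(t)v)(z)=\Psi_\s(z,t)\,v(\phi_{-t}z)$, where $\Psi_0(z,t):E_{\phi_{-t}z}\to E_z$ is the lift of the flow and
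\[
\Psi_\s(z,t)=\exp\Big(-\int_0^t\s(\omega(\phi_{-t'}z))\,\dd t'\Big)\Psi_0(z,t).
\]
Thus $\Psi_\s$ is entire in $\s$. Since $\beta(\omega)=1$, we have $\Psi_{\lambda\beta}=e^{-\lambda t}\Psi_0$. We often drop the index $\s$.

\subsection{Two transfer operators}

\subsubsection{Flow boxes}
Cover $\K$ by finitely many flow boxes $W_i$ over which $E$ is trivialized, with coordinates $(w,\tau)\in\R^d\times\R$ such that $X=\partial_\tau$. In a box, a covector in $X^\perp$ is an element $\eta\in\R^d$. Each box is centered at a point of $\K$, and we choose the coordinates $w$ so that $\eta=(\eta_s,\eta_u)$ is the splitting $E_s^*\oplus E_u^*$ at that point. Set
\[
|\eta|:=\max(|\eta_s|,|\eta_u|),\qquad \mathcal C_s:=\{|\eta_s|\geq|\eta_u|\},\qquad \mathcal C_u:=\{|\eta_u|\geq|\eta_s|\}.
\]
By continuity, the boxes can be taken so small that
\begin{equation}\label{eq:cones}
E_u^*\cap\mathcal C_s=0\ \text{ over }W_i\cap\T,\qquad E_s^*\cap\mathcal C_u=0\ \text{ over }W_i\cap\K.
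\end{equation}
Choose $\chi_i,\tilde\chi_i\in C_c^\infty(W_i)$ such that $\tilde\chi_i=1$ near $\supp\chi_i$, and $\chi:=\sum_i\chi_i$ equals $1$ on an open neighborhood $O$ of $\K$.

\begin{lemma}\label{lem:T}
There exist $T>0$ and $\theta\in C^\infty(\N)$, equal to $1$ near $\T$, such that:
\begin{enumerate}[label=\emph{(\roman*)}]
\item For $t\geq T$, the set $\phi_t(\T\setminus O)$ meets no $\supp\chi_i$.
\item Let $t\in[T,T+1]$ and $z\in\supp\theta\cap\supp\chi_i$ be such that $\phi_{-t}z\in\supp\tilde\chi_j$. Let $\eta\in X_z^\perp\setminus\{0\}$ and $\eta':=\phi_{-t}\eta$, read in $W_i$ and $W_j$ respectively. Then
\[
\eta\in\mathcal C_s\ \Longrightarrow\ |\eta'|>4|\eta|,\qquad\qquad \eta'\in\mathcal C_u\ \Longrightarrow\ |\eta|>4|\eta'|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from \eqref{eq:absorb}. Suppose that the first implication of (ii) fails at points of $\T$ for arbitrarily large times. We obtain $\eta_\ell\in\mathcal C_s$ with $|\eta_\ell|=1$ and $|\eta_\ell'|\leq4$. After extraction both sequences converge, and $\lim\eta_\ell\in E_u^*$ by (T2). This contradicts \eqref{eq:cones}. The second implication is treated in the same way, with $|\eta'_\ell|=1$ and $\lim\eta_\ell'\in E_s^*$.

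Fix $T$ so large that (i) holds and that both implications hold for $z\in\T$ and $t\geq T$. The points $z\in\supp\chi_i$ at which one of them fails for some $t\in[T,T+1]$ form a compact set disjoint from $\T$. Take $\theta$ vanishing near these sets.
\end{proof}

\subsubsection{Definition of the operators}
We work with tuples $f=(f_i)$ of vector-valued distributions on $\R^d\times\R$, one for each box. Using the coordinates and trivializations, set
\[
Jv:=(\chi_iv)_i,\qquad Sf:=\sum_i\tilde\chi_if_i,\qquad\text{so that}\qquad SJv=\chi v.
\]
For $\psi\in C_c^\infty(\R)$, write $U(\psi):=\int\psi(t)U(t)\,\dd t$. These operators commute, and $U(\psi')=PU(\psi)$. Fix $\rho\in C_c^\infty((T,T+1))$ with integral $1$, and define
\[
B:=J\theta U(\rho)S,\qquad D:=J\theta U(\rho')S.
\]
Suppose that $v$ is supported in $\T$. Then $(1-\chi)v$ is supported in $\T\setminus O$, so $JU(t)(1-\chi)v=0$ for $t\geq T$ by Lemma \ref{lem:T}(i). Hence
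\begin{equation}\label{eq:intertwine}
BJv=JU(\rho)v,\qquad DJv=JU(\rho')v.
\end{equation}
We say that $f$ is \emph{carried by $\T$} if $\supp f_i\subset\T\cap\supp\chi_i$ for all $i$. In that case $Bf=JU(\rho)Sf$ and $Df=JU(\rho')Sf$ are carried by $\T$ too, and \eqref{eq:intertwine} gives
\begin{equation}\label{eq:commute}
BDf=JU(\rho)U(\rho')Sf=DBf.
\end{equation}

\subsection{Frequency decomposition}

Partition $\R^d$ into the sets $R_0:=\{|\eta|<2\}$ and, for $n\geq1$,
\[
R_n:=\{2^n\leq|\eta|<2^{n+1}\}\cap\mathcal C_s,\qquad R_{-n}:=\{2^n\leq|\eta|<2^{n+1}\}\setminus\mathcal C_s .
\]
For $n\in\Z$, let $\Pi_n$ act on each $f_i$ as the Fourier multiplier $\mathbf 1_{R_n}$ in the variable $w$. The $\Pi_n$ are mutually orthogonal projections of $L^2$, with sum the identity. We call $f$ \emph{moderate} if it belongs to $L^2(\R_\tau,H^{-L}(\R^d_w))$ for some $L$. Then $\|\Pi_nf\|=O(2^{L|n|})$, and $f=\sum_n\Pi_nf$ in that space.

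\begin{lemma}[Triangularity]\label{lem:triangular}
The operator $B$ is bounded on every $L^2(\R,H^{-L})$, and for all $N$,
\[
\|\Pi_nB\Pi_{n'}\|_{\mathrm{HS}}\leq C_N2^{-N\max(|n|,|n'|)}\qquad\text{whenever }n'\leq n.
\]
Both $\|B\|$ and $C_N$ are bounded by $C^\infty$ seminorms of $\Psi_\s$ on a fixed compact subset of $\N\times[T,T+1]$. The same holds for $D$.
\end{lemma}

\begin{proof}
Since $X=\partial_\tau$ in all boxes, the flow from $W_i$ to $W_j$ reads, locally in $(w,\tau,t)$,
\[
\phi_{-t}(w,\tau)=(\Phi(w),\tau-t+c(w)),
\]
with $\Phi$ a diffeomorphism. Use a partition of unity in $(w,\tau,t)$ and substitute $\tau'=\tau-t+c(w)$. The matrix entries of $B$ and $D$ become finite sums of operators
\[
f\longmapsto\int k(w,\tau,\tau')\,f(\Phi(w),\tau')\,\dd\tau',
\]
where $k$ is a fixed compactly supported smooth function times $\Psi_\s$. Such an operator is bounded on $L^2(\R,H^{-L})$, and its $L^2$ norm is at most $C\sup|k|$. After Fourier transform in $w$, its kernel is a constant multiple of
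\[
I(\eta,\tau;\eta',\tau')=\int e^{i(\eta'\cdot\Phi(w)-\eta\cdot w)}k(w,\tau,\tau')\,\dd w.
\]
The gradient of the phase is $\Theta\eta'-\eta$, where $\Theta:=\dd\Phi(w)^\top$. On the support of $k$, Lemma \ref{lem:T}(ii) says that $|\Theta^{-1}\eta|\geq4|\eta|$ for $\eta\in\mathcal C_s$, and $|\Theta\eta'|\geq4|\eta'|$ for $\eta'\in\mathcal C_u$.

Let $\eta\in R_n$ and $\eta'\in R_{n'}$ with $n'\leq n$. Set $\nu:=\max(|n|,|n'|)$, so that $|\eta|,|\eta'|<2^{\nu+1}$. The case $\nu=0$ is trivial. Otherwise, as $n'\leq n$, one of two cases occurs.
\begin{itemize}
\item If $n=\nu$, then $\eta\in\mathcal C_s$ and $|\eta|\geq2^\nu$, so $|\Theta^{-1}\eta-\eta'|\geq2^{\nu+1}$.
\item If $n'=-\nu$, then $\eta'\in\mathcal C_u$ and $|\eta'|\geq2^\nu$, so $|\Theta\eta'-\eta|\geq2^{\nu+1}$.
\end{itemize}
In both cases, the phase divided by $2^\nu$ is bounded in $C^\infty$ and its gradient is bounded below on the support of $k$, uniformly. Integration by parts \cite[Theorem 7.7.1]{Hor83} gives $|I|\leq C_N2^{-N\nu}\|k\|_{C^N}$. Finally, $R_n\times R_{n'}$ has volume $O(2^{2d\nu})$, and $I$ vanishes for $(\tau,\tau')$ outside a fixed compact set.
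\end{proof}

For $r>0$, let $\cH^r$ be the Hilbert space of moderate tuples with
\[
\|f\|_r^2:=\sum_{n\in\Z}4^{rn}\|\Pi_nf\|^2<\infty.
\]
It embeds continuously in $L^2(\R,H^{-r})$.

\begin{corollary}[Quasi-compactness]\label{cor:qc}
On $\cH^r$, the operator $B_\s$ is the sum of a compact operator and an operator of norm at most $\|B_\s\|/(2^r-1)$. On both $L^2$ and $\cH^r$, the families $B_\s$ and $D_\s$ are entire in $\s$, and $B_{\lambda\beta}\to0$ in norm as $\lambda\to+\infty$.
\end{corollary}

\begin{proof}
For $j\geq1$, the diagonal $\sum_n\Pi_nB\Pi_{n+j}$ has norm at most $2^{-rj}\|B\|$ on $\cH^r$, by orthogonality. Summing over $j$ gives the operator of small norm. The other blocks, with $n'\leq n$, have Hilbert--Schmidt norm at most $C_N2^{(2r-N)\max(|n|,|n'|)}$ on $\cH^r$, so their sum is compact. The same estimates hold for $D$. Thus $B_\s$ and $D_\s$ are continuous linear functions of $\Psi_\s\in C^\infty$. The last claims follow, since $\Psi_\s$ is entire and $\Psi_{\lambda\beta}=e^{-\lambda t}\Psi_0$ with $t\geq T>0$.
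\end{proof}

\subsection{Regularity of fixed points}

The next lemma replaces propagation of singularities.

\begin{lemma}\label{lem:recursion}
Assume $2^r>1+\|B\|$. Let $f$ be moderate with $Bf=f$, and set $\alpha_n:=\|\Pi_nf\|$. Then $f\in\cH^r$ if and only if $(\alpha_n)_{n\geq0}$ is rapidly decreasing.
\end{lemma}

\begin{proof}
Either condition implies $\alpha_n=O(2^{-rn})$ as $n\to+\infty$, and we show that this implies both. Put $c:=1+\|B\|$ and $A_n:=\sum_{n'\geq n}\alpha_{n'}$. Since $f=Bf$,
\[
\alpha_n\leq\|B\|\,A_{n+1}+\varepsilon_n,\qquad \varepsilon_n:=\sum_{n'\leq n}\|\Pi_nB\Pi_{n'}\|\,\alpha_{n'}.
\]
As $f$ is moderate, Lemma \ref{lem:triangular} shows that $(\varepsilon_n)_{n\in\Z}$ is rapidly decreasing. Adding $A_{n+1}$ to both sides gives
\[
A_n\leq c\,A_{n+1}+\varepsilon_n.
\]
Since $c<2^r$, we have $c^nA_n\to0$ as $n\to+\infty$. Iterating, we obtain
\[
\alpha_n\leq A_n\leq c^{-n}\sum_{n'\geq n}c^{n'}\varepsilon_{n'},\qquad n\in\Z.
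\]
For $n\geq0$, the right-hand side is rapidly decreasing. For $n\leq0$, it is $O(c^{|n|})$. Using $c<2^r$ again, $f\in\cH^r$.
\end{proof}

\begin{lemma}[Wavefront set]\label{lem:wf}
Let $v\neq0$ be supported in $\T$, with $Pv=0$. Then:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $Jv$ is moderate and nonzero, $BJv=Jv$ and $DJv=0$.
\item If $2^r>1+\|B\|$, then $\WF(v)\subset E_u^*$ if and only if $Jv\in\cH^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a box, $Pv=0$ is a linear ordinary differential equation in $\tau$. So $v$ is a smooth matrix times a distribution of $w$ alone. Hence $Jv$ is moderate and $\WF(v)\subset X^\perp$. Moreover $U(t)v=v$, so the two identities follow from \eqref{eq:intertwine}, and the support and wavefront set of $v$ are flow-invariant. By \eqref{eq:absorb}, $\supp(v)$ meets $O$, so $Jv\neq0$.

(ii) By Lemma \ref{lem:recursion}, we may replace $Jv\in\cH^r$ by the rapid decrease of $(\|\Pi_nJv\|)_{n\geq0}$.

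Assume $\WF(v)\subset E_u^*$. By \eqref{eq:cones}, $\WF(\chi_iv)$ avoids the closed cone $\mathcal C_s\times\R$. The Fourier transform of $\chi_iv$ in $(w,\tau)$ therefore decays rapidly on this cone \cite[Proposition 8.1.3]{Hor83}, and we conclude by Plancherel's formula.

Conversely, assume rapid decrease. Then $\chi_iv$ lies microlocally in every Sobolev space on a conic neighborhood of each $(\eta,0)$ with $\eta\notin\mathcal C_u$, so these directions are not in $\WF(\chi_iv)$. Every point of $\K$ lies in some $\{\chi_i\neq0\}$, so \eqref{eq:cones} gives
\begin{equation}\label{eq:noEs}
\WF(v)\cap E_s^*=\emptyset.
\end{equation}
Now let $\eta\in\WF(v)$. By (T1), there are $t_\ell\to+\infty$ such that the base points of $\eta_\ell:=\phi_{-t_\ell}\eta\in\WF(v)$ converge in $\K$. Suppose $|\eta_\ell|\to\infty$. Then (T2), applied to $\eta/|\eta_\ell|\to0$, shows that the limit points of $\eta_\ell/|\eta_\ell|$ lie in $E_s^*$. This contradicts \eqref{eq:noEs}, because $\WF(v)$ is a closed cone. Hence a subsequence of $\eta_\ell$ converges, and (T2) gives $\eta\in E_u^*$.
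\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{A local determinant.} Fix $\s_\star\in\fa_\C^*$ and $r$ with $2^r>1+2\|B_{\s_\star}\|$. For $\s$ near $\s_\star$, we then have $2^r>1+\|B_\s\|$. Let $\cH\subset\cH^r$ be the closed subspace of tuples carried by $\T$. It is preserved by $B_\s$ and $D_\s$, which commute on it by \eqref{eq:commute}.

Composing the decomposition of Corollary \ref{cor:qc} with the orthogonal projection onto $\cH$, we see that $B_{\s_\star}|_\cH$ is a compact operator plus an operator of norm less than $1/2$. By the analytic Fredholm theorem, its spectrum in $\{|\lambda|>1/2\}$ consists of isolated eigenvalues of finite algebraic multiplicity. Choose $0<\delta<1/2$ such that the circle $|\lambda-1|=\delta$ avoids this spectrum. For $\s$ near $\s_\star$, the Riesz projection
\[
Q_\s:=\frac1{2\pi i}\oint_{|\lambda-1|=\delta}(\lambda-B_\s|_\cH)^{-1}\,\dd\lambda
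\]
is holomorphic in $\s$ and has constant finite rank. Its range $F_\s$ contains $\ker(1-B_\s|_\cH)$ and is preserved by $D_\s$, and $B_\s$ is invertible on $F_\s$. Set
\[
\Delta(\s):=\det(D_\s|_{F_\s}),
\]
with $\Delta=1$ if $F_\s=0$. This function is holomorphic near $\s_\star$, because $Q_\s$ maps a fixed basis of $F_{\s_\star}$ to a holomorphic basis of $F_\s$. We claim that its zeros are exactly the resonances near $\s_\star$.

\medskip
\emph{Resonances are zeros.} By Lemma \ref{lem:wf}, $J$ maps $\Res(\s)$ injectively into $F_\s\cap\ker D_\s$. So $\Res(\s)$ is finite-dimensional, and $\Delta(\s)=0$ if $\Res(\s)\neq0$.

\medskip
\emph{Zeros are resonances.} Let $f\in F_\s\setminus\{0\}$ satisfy $Df=0$. The distribution $v_0:=U(\rho)Sf$ is supported in $\T$, and
\[
Jv_0=Bf,\qquad JPv_0=Df=0.
\]
So $Pv_0$ is supported in $\T\setminus O$, and $\partial_tU(t)v_0=-U(t)Pv_0$ is supported in $\phi_t(\T\setminus O)$. By \eqref{eq:absorb}, this set eventually leaves every compact subset of $\N$. Hence $U(t)v_0$ is eventually constant on each relatively compact open set. Its limit $v$ as $t\to+\infty$ is supported in $\T$ and satisfies $Pv=0$.

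By Lemma \ref{lem:T}(i), $JU(t)v_0=Jv$ for all $t\geq T$. Integrating against $\rho$ and using \eqref{eq:intertwine}, we find
\[
Jv=JU(\rho)v_0=BJv_0=B^2f.
\]
This is a nonzero element of $\cH^r$. By Lemma \ref{lem:wf}(ii), $v$ is a nonzero element of $\Res(\s)$. The claim is proved.

\medskip
\emph{A global equation.} By Corollary \ref{cor:qc}, for large $\lambda>0$ the operator $B_{\lambda\beta}$ has norm less than $1$ on both $L^2$ and $\cH^1$. Lemma \ref{lem:wf} with $r=1$ then shows that $\Res(\lambda\beta)=0$. So $\sigma_{\mathrm{RS}}(\E)$ is a proper analytic subset of the connected space $\fa_\C^*$, and has empty interior. It is thus locally the zero set of one holomorphic function which is not identically zero. Every such subset of $\C^n$ is the zero set of an entire function \cite[Chapter 0, \S3]{GH78}.
\end{proof}

\section{Anosov subgroups}\label{s:anosov}

We return to the setting of \S\ref{ss:setting}, with $\Gamma$ torsion-free and $\scrC$-Anosov. We fix $K$-invariant Riemannian metrics on $\F^\pm$.

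\subsection{Boundary maps}\label{ss:boundary}

The following is classical; see \cite[Theorem 1.4]{KLP18}, \cite[\S\S1 and 5]{KLP17} and \cite[Theorems 1.3 and 5.3]{GGKW17}.

\begin{theorem}[Boundary maps]\label{thm:boundary}
The group $\Gamma$ is word-hyperbolic, and there are continuous equivariant maps $\xi^\pm:\partial\Gamma\to\F^\pm$ such that $\xi^+(p)\pitchfork\xi^-(q)$ whenever $p\neq q$. If $\gamma_\ell\to p$ and $\gamma_\ell^{-1}\to q$ in $\Gamma\cup\partial\Gamma$, with $p,q\in\partial\Gamma$, and if $\gamma_\ell=k_\ell e^{\mu(\gamma_\ell)}k_\ell'^{-1}$ with $k_\ell,k'_\ell\in K$, then $k_\ell P^+\to\xi^+(p)$ and $k_\ell'P^-\to\xi^-(q)$.
\end{theorem}

For such a sequence, and for $x_\ell\to x$ in $\F^\pm$, we have
\begin{equation}\label{eq:contraction}
x\pitchfork\xi^\mp(q)\quad\Longrightarrow\quad \gamma_\ell x_\ell\to\xi^\pm(p)\ \text{ and }\ \|\dd\gamma_\ell(x_\ell)\|\to0.
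\end{equation}
Indeed, for the upper sign, $k_\ell'^{-1}x_\ell$ eventually stays in a compact subset of the cell $\exp(\fn^-)P^+\simeq\fn^-$. On this cell $e^{\mu(\gamma_\ell)}$ acts by the linear map $\Ad(e^{\mu(\gamma_\ell)})|_{\fn^-}$, which tends to $0$ by the Anosov condition. For the lower sign, use the Cartan decomposition of $\gamma_\ell^{-1}$ and the action of $e^{-\mu(\gamma_\ell^{-1})}$ on $\exp(\fn^+)P^-$.

\subsection{The domain of discontinuity}\label{ss:domain}

Let $\beta(a):=\operatorname{tr}(\operatorname{ad}a|_{\fn^+})$ and $\fh:=\ker\beta$. The form $\beta$ is positive on $\overline\scrC\setminus\{0\}$. Let $Z:=G/M\exp(\fh)$, with its flow $\phi_t$.

For $g\in G$, let $j^\pm(g)$ be the logarithm of the Jacobian of $g:\F^\pm\to\F^\pm$ at the point $P^\pm$. The group $M$ has no nontrivial continuous homomorphism to $\R_{>0}$, so $j^\pm(gme^a)=j^\pm(g)\mp\beta(a)$ for $m\in M$ and $a\in\fa$. Thus $j^\pm$ are functions on $Z$. For $z\in Z$ with flags $(x,y)$, the chain rule gives
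\begin{equation}\label{eq:jac}
\begin{split}
j^+(\gamma\phi_{-t}z)&=j^+(z)+t+\log\Jac\gamma(x),\\
j^-(\gamma\phi_{-t}z)&=j^-(z)-t+\log\Jac\gamma(y).
\end{split}
\end{equation}
The coordinates $(x,y,j^+)$ identify $Z$ with the product of $\R$ and the space of transverse pairs of flags.

The set $\Omega$ of \eqref{eq:omega} is invariant under $\Gamma$ and $A$. It is open because $\partial\Gamma$ is compact. We denote its image in $Z$ by $\Omega_Z$, and set $\Lambda:=\xi^-(\partial\Gamma)$.

\begin{lemma}\label{lem:alternative}
Let $\gamma_\ell\in\Gamma$ and $t_\ell\in\R$. Suppose that $z_\ell\to z$ and $z_\ell':=\gamma_\ell\phi_{-t_\ell}z_\ell\to z'$ in $\Omega_Z$. Denote the flags of these points by $(x_\ell,y_\ell)$, $(x,y)$, $(x_\ell',y_\ell')$ and $(x',y')$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $(t_\ell)$ is bounded, then $(\gamma_\ell)$ takes finitely many values.
\item If $t_\ell\to+\infty$, then $\|\dd\gamma_\ell(x_\ell)\|\to0$, $\|\dd\gamma_\ell^{-1}(y_\ell')\|\to0$, and $y\in\Lambda$.
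\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:jac},
\[
\log\Jac\gamma_\ell(x_\ell)=-t_\ell+O(1),\qquad \log\Jac\gamma_\ell(y_\ell)=t_\ell+O(1).
\]
Suppose that $\gamma_\ell\to p$ and $\gamma_\ell^{-1}\to q$, with $p,q\in\partial\Gamma$. Since $z\in\Omega_Z$, \eqref{eq:contraction} leaves two possibilities:
\[
x\pitchfork\xi^-(q)\ \text{ and }\ t_\ell\to+\infty,\qquad\text{or}\qquad y\pitchfork\xi^+(q)\ \text{ and }\ t_\ell\to-\infty.
\]
Applied to subsequences, this proves (i).

In (ii), the Jacobians diverge, so $\gamma_\ell\to\infty$. It suffices to argue along subsequences for which $p$ and $q$ exist. The first possibility holds, so $\|\dd\gamma_\ell(x_\ell)\|\to0$. For the reversed relation $z_\ell=\gamma_\ell^{-1}\phi_{t_\ell}z_\ell'$ the second one holds, that is, $y'\pitchfork\xi^+(p)$. By \eqref{eq:contraction}, $\|\dd\gamma_\ell^{-1}(y_\ell')\|\to0$ and $y_\ell=\gamma_\ell^{-1}y_\ell'\to\xi^-(q)$.
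\end{proof}

By (i), $\Gamma$ acts properly on $\Omega_Z$, hence freely since it is torsion-free. Consequently $\M=\Gamma\backslash\Omega$ and $\N=\Gamma\backslash\Omega_Z$ are manifolds, and $\fh$ acts freely and properly on $\M$ with quotient $\N$. The vector field $X$ does not vanish, as $Xj^+=-1$ on $Z$.

\subsection{The tail}

The closed set $\{y\in\Lambda\}\subset Z$ is contained in $\Omega_Z$. Indeed, if $y=\xi^-(p)$ is not transverse to $\xi^+(q)$, then $p=q$, so $x\pitchfork\xi^-(q)$. Let $\T$ be its image in $\N$, a closed flow-invariant set. The orbits of the flow on $Z$ are the fibers of $(x,y)$, so $X^\perp=E_s^*\oplus E_u^*$, where $E_s^*$ and $E_u^*$ are the pullbacks of $T^*\F^+$ and $T^*\F^-$.

Let $c$ bound $|\log\Jac\gamma|$ on $\F^+$, for all $\gamma$ in a finite symmetric generating set of $\Gamma$. Let $\mathcal G$ be the set of pairs of endpoints of bi-infinite geodesics through the identity in the Cayley graph. It is a compact set of pairs of distinct points of $\partial\Gamma$. We define $\K\subset\T$ as the image of the compact set
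\begin{equation}\label{eq:K}
\{(\xi^+(p),\xi^-(p'),j) ~:~ (p,p')\in\mathcal G,\ |j|\leq c\}\subset Z.
\end{equation}

\begin{proposition}\label{prop:tail}
The set $\T$ is a hyperbolic tail, and $\pi^{-1}(\T)=\T_+$.
\end{proposition}

\begin{proof}
(T1) Lift the sequence to a convergent sequence $z_\ell$ in $Z$, with flags $(x_\ell,\xi^-(q_\ell))$. After extraction $q_\ell\to q$, and $\lim x_\ell\pitchfork\xi^-(q)$. Let $(g_{\ell,i})_{i\geq0}$ be a geodesic ray from the identity to $q_\ell$, and set
\[
h_\ell(i):=j^+(g_{\ell,i}^{-1}\phi_{-t_\ell}z_\ell).
\]
By \eqref{eq:jac}, $h_\ell(0)\to+\infty$ and $|h_\ell(i+1)-h_\ell(i)|\leq c$. For fixed $\ell$, we have $x_\ell\pitchfork\xi^-(q_\ell)$, so \eqref{eq:contraction} and \eqref{eq:jac} show that $h_\ell(i)\to-\infty$ as $i\to\infty$. Hence, for large $\ell$, there is $i_\ell$ with $|h_\ell(i_\ell)|\leq c$, and necessarily $i_\ell\to\infty$.

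Put $\gamma_\ell:=g_{\ell,i_\ell}^{-1}$, so that $\gamma_\ell^{-1}\to q$. The translated ray $(\gamma_\ell g_{\ell,i})_i$ runs from $\gamma_\ell$ to $\gamma_\ell q_\ell$ through the identity. After extraction, $(\gamma_\ell,\gamma_\ell q_\ell)$ therefore converges to some $(p,p')\in\mathcal G$. By \eqref{eq:contraction}, $\gamma_\ell x_\ell\to\xi^+(p)$. So a subsequence of $\gamma_\ell\phi_{-t_\ell}z_\ell$ converges to a point of \eqref{eq:K}.

\medskip
(T2) Lift both sequences of covectors to convergent sequences over $\Omega_Z$. Their base points are related as in Lemma \ref{lem:alternative}(ii). Write the lifts as $(\eta_\ell^+,\eta_\ell^-)$ and $(\eta_\ell'^+,\eta_\ell'^-)$ in $T^*\F^+\oplus T^*\F^-$. The flow does not move the flags, so
\[
\eta_\ell^+=\dd\gamma_\ell(x_\ell)^\top\eta_\ell'^+\to0,\qquad \eta_\ell'^-=\dd\gamma_\ell^{-1}(y_\ell')^\top\eta_\ell^-\to0.
\]
Thus $\eta\in E_u^*$ and $\eta'\in E_s^*$.

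\medskip
It remains to identify the tail. If $\Gamma gM\in\T_+$, there are $a_\ell\to\infty$ in $\overline\scrC$ and $\gamma_\ell\in\Gamma$ such that $\gamma_\ell ge^{-a_\ell}M$ converges in $\Omega$. Since $\beta(a_\ell)\to+\infty$, Lemma \ref{lem:alternative}(ii) gives $gP^-\in\Lambda$.

Conversely, let $gP^-\in\Lambda$. By (T1), we can write $\gamma_\ell g=g_\ell'm_\ell e^{a_\ell}$, where $\gamma_\ell\in\Gamma$, $m_\ell\in M$, $\beta(a_\ell)\to+\infty$, and $g_\ell'\to g'$ with $g'M\in\Omega$. Lemma \ref{lem:alternative}(ii) gives $\|\dd\gamma_\ell(gP^+)\|\to0$, that is, $\Ad(m_\ell e^{a_\ell})|_{\fn^-}\to0$. Each weight space of $\fa$ in $\fn^-$ is preserved by $M$, which acts on it with determinant $\pm1$. Taking determinants on these spaces, we find that $a_\ell\in\scrC$ for large $\ell$. As $a_\ell\to\infty$ and $\Gamma ge^{-a_\ell}M=\Gamma g_\ell'M$ converges in $\M$, the point $\Gamma gM$ lies in $\T_+$.
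\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:tail}, Theorem \ref{thm:general} applies. Since $\pi^{-1}(\T)=\T_+$ and $\pi^*E_u^*$ is the bundle of \S\ref{ss:setting}, its spaces $\Res(\s)$ are those of Definition \ref{def:res}.
\end{proof}

\end{document}
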